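\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\LL{{\mathcal L}}
\def\loc{{\rm loc}}
\def\eps{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{\bf Dirichlet problem for diffusions with jumps:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the operator
$$
\LL u(x)=\tfrac12\,{\rm div}(A(x)\nabla u(x))+b(x)\cdot\nabla u(x)+\int_{\R^d}(u(y)-u(x))\,J(x,dy),
$$
with $A$ bounded and uniformly elliptic and with $|b|^2$ and $J(\cdot,\R^d)$ in the Kato class. Chen and Peng proved that, on a bounded regular domain, the exterior value problem for $\LL$ has exactly one continuous weak solution, given by the exit distribution of a diffusion with jumps. We give a short proof under the same hypotheses. For existence, the source term produced by the jumps is absorbed into a potential, so that only the homogeneous equation for the differential part is needed. For uniqueness, a single contraction estimate works on the whole domain. The same argument characterizes the process associated with $\LL$.
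\end{abstract}

\section{Introduction}

Kakutani \cite{Ka} found in 1944 that a harmonic function can be recovered by averaging its boundary values at the place where Brownian motion leaves the domain. His formula has since been carried over to operators with very rough coefficients. Let $d\ge1$ and
\begin{equation}\label{e:L0}
\LL^0=\tfrac12\,{\rm div}(A(x)\nabla)+b(x)\cdot\nabla .
\end{equation}
Here $A$ is a measurable symmetric matrix function with $\lambda^{-1}I\le A\le\lambda I$ for some $\lambda\ge1$, and $|b|^2$ belongs to the Kato class $\K_d$. Chen and Zhao \cite{CZh1} constructed the diffusion $X^0$ generated by $\LL^0$. They showed that for $0\le V\in\K_d$ the Feynman--Kac formula solves the Dirichlet problem for $(V-\LL^0)u=0$ on bounded regular domains.

A process with jumps can leave a domain $D$ without touching $\partial D$, so data must then be prescribed on all of $D^c$. Let $J(x,dy)$ be a Borel kernel of finite measures on $\R^d$ such that $J(x,\{x\})=0$ and $\kappa:=J(\cdot,\R^d)\in\K_d$. Put
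\begin{equation}\label{e:L}
\LL u:=\LL^0u-\kappa u+Ju,\qquad Ju(x):=\int_{\R^d}u(y)\,J(x,dy).
\end{equation}
These assumptions are in force throughout. They are those of Chen and Peng \cite{CP}, where the symmetry of $A$ is implicit in the use of its square root and of the symmetric diffusion. No symmetry or regularity is required of $J$, which may have atoms. We give new proofs of the two results of \cite{CP}.

\begin{enumerate}
\item[(i)] There is a unique Hunt process $X$ with generator $\LL$, and it is conservative and strong Feller. This is Theorem \ref{T:process}, which corresponds to \cite[Theorem 2.5]{CP}. The latter also asserts that the semigroup takes values in functions vanishing at infinity. That assertion is false in general, and Remark \ref{R:Feller} gives the exact condition for the semigroup to preserve $C_\infty(\R^d)$. It plays no role in the Dirichlet problem.

\item[(ii)] For a bounded regular domain $D$ and $\varphi\in C_b(D^c)$, the function $\E_x[\varphi(X_{\tau_D})]$ is the only continuous weak solution of
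$$
\LL u=0\ \hbox{ in }D,\qquad u=\varphi\ \hbox{ on }D^c .
$$
This is the main theorem, \cite[Theorem 3.4]{CP}. It is proved in full as Theorem \ref{T:main}.
\end{enumerate}

The existence proof in \cite{CP} splits the path at its first jump. This leads to a Poisson equation with Kato class data, whose solvability and boundary behavior are extracted from the proofs of \cite[Theorem 3.2]{CZh2} and \cite[Lemmas 5.7 and 5.8]{CZh1}. Uniqueness is proved first on small balls, by means of two exit time estimates \cite[Lemmas 3.1 and 3.2]{CP}. It is then transferred to $D$ by patching and exhaustion.

We keep the splitting at the first jump and replace the other steps by two observations. First, the probability $h(x)$ of reaching $\partial D$ before the first jump is positive and continuous on $\overline D$, so $\delta:=\min_{\overline D}h>0$. The first jump equation is therefore a contraction with constant $1-\delta$ on $D$ itself, however large $D$ and $\kappa$ are. Second, when $0\le g\le w$ and $w>0$, the Poisson equation $(V-\LL^0)w=Vg$ is the homogeneous equation with the non-negative Kato potential $V(1-g/w)$. Linearity reduces matters to this case, and the same constant $1-\delta$ identifies the solution. Thus the only result on boundary value problems that we need is the homogeneous theorem of Chen and Zhao for the differential operator, which \cite{CP} uses as well. No result of \cite{CP} is assumed.

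Several ingredients come from earlier work. Treating a term of an equation as a potential that depends on the solution is the idea of the implicit probabilistic representation used for semilinear equations by Chen, Williams and Zhao \cite{CWZ}. Identity \eqref{e:Duhamel} is the usual perturbation formula for Feynman--Kac functionals; cf.\ \cite{CZ}. The construction of $X$, the Cauchy--Schwarz step in Lemma \ref{L:clock} and the comparison of resolvents in Theorem \ref{T:process}(ii) follow \cite{CP}. The strong Feller argument is that of Chung \cite{Chu}. For Dirichlet problems that combine a diffusion with stable-like jumps, see Sun \cite{Su} and the sequel \cite{CP2} to \cite{CP}. Those jump kernels can have infinite mass, and our method does not cover that case.

Section \ref{S:2} contains the definitions, the facts quoted about $X^0$, a mean value characterization of weak solutions, and the theorem on $X$. Section \ref{S:3} treats the Dirichlet problem.

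\section{Diffusion with jumps and its generator}\label{S:2}

All functions are Borel, and $\|\cdot\|_\infty$ is the supremum norm, with no exceptional set. We write $C_b$ for bounded continuous functions and $C_\infty(\R^d)$ for continuous functions tending to zero at infinity. A Markov semigroup is \emph{Feller} if it is a strongly continuous semigroup on $C_\infty(\R^d)$. It is \emph{strong Feller} if at positive times it maps bounded functions into $C_b(\R^d)$. Let $B$ be Brownian motion in $\R^d$.

\begin{defn}\label{D:Kato}
The Kato class $\K_d$ consists of the functions $f:\R^d\to\R$ with
$$
\lim_{t\to0}\ \sup_{x\in\R^d}\E_x\int_0^t|f(B_s)|\,ds=0 .
$$
\end{defn}

This is a linear subspace of $L^1_\loc(\R^d)$. It contains the constants, and it contains $g$ whenever $|g|\le|f|$ for some $f\in\K_d$.

\begin{defn}\label{D:weak}
Let $D\subset\R^d$ be open.
\begin{enumerate}
\item[(i)] For $V\in\K_d$ and $F\in L^1_\loc(D)$, we call $u\in W^{1,2}_\loc(D)\cap C(D)$ a weak solution of $(V-\LL^0)u=F$ in $D$ if
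$$
\int_D\Big(\tfrac12A\nabla u\cdot\nabla\psi-(b\cdot\nabla u)\psi+Vu\psi\Big)dx=\int_DF\psi\,dx
\qquad\hbox{for all }\psi\in C^1_c(D).
$$
\item[(ii)] For $\alpha\ge0$ and bounded $f$, a bounded function $u$ on $\R^d$ is a weak solution of $(\alpha-\LL)u=f$ in $D$ if $u|_D$ is a weak solution of $(\alpha+\kappa-\LL^0)u=f+Ju$ in $D$.
\end{enumerate}
\end{defn}

\begin{defn}\label{D:regular}
A connected open set $D$ is a \emph{regular domain} if $\inf\{t>0:B_t\notin D\}=0$ almost surely whenever $B$ starts on $\partial D$.
\end{defn}

Balls are regular domains. The next theorem lists everything that we quote about $\LL^0$. Each of these facts is also used in \cite{CP}.

\begin{thm}[Chen--Zhao \cite{CZh1}, Aronson \cite{Ar}]\label{T:CZ}
There is a conservative diffusion $X^0$ on $\R^d$ with generator $\LL^0$ whose semigroup $\{P^0_t\}$ is Feller and strong Feller. It has the following properties, where $e_V(t):=\exp\big(-\int_0^tV(X^0_s)\,ds\big)$.
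\begin{enumerate}
\item[\rm(a)] Let $\bar\P_x$ be the law of the symmetric diffusion generated by $\frac12{\rm div}(A\nabla)$. Its transition density is at most $c\,t^{-d/2}e^{-|x-y|^2/(ct)}$ for some $c>0$. There are $t_0,C_0>0$ such that, for every $x$, the law of $(X^0_s)_{s\le t_0}$ under $\P_x$ has a density $M$ with respect to $\bar\P_x$, and $\bar\E_x[M^2]\le C_0$.

\item[\rm(b)] Let $D$ be a bounded regular domain and $\eta=\eta_D:=\inf\{t>0:X^0_t\notin D\}$. Then $\P_z(\eta=0)=1$ for $z\in\partial D$. For $0\le V\in\K_d$ and $\varphi\in C(\partial D)$, the function
$$
H_V\varphi(x):=\E_x\big[e_V(\eta)\varphi(X^0_\eta);\,\eta<\infty\big],\qquad x\in\overline D,
$$
is the unique element of $C(\overline D)$ that equals $\varphi$ on $\partial D$ and is a weak solution of $(V-\LL^0)u=0$ in $D$.
\end{enumerate}
\end{thm}

For (a), see \cite{Ar} and \cite[Theorems 3.1 and 3.2]{CZh1}. For (b), see \cite[Proposition 3.7 and Theorem 1.1]{CZh1}. Taking $V=0$ and $\varphi=1$ in (b) shows that $\eta<\infty$ almost surely.

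\begin{lemma}\label{L:clock}
Let $0\le V\in\K_d$. For every $x$, $\P_x$-almost surely $e_V(t)>0$ for all $t<\infty$. Moreover, $\sup_x\E_x[1-e_V(t)]\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
Realize $X^0$ as the coordinate process. The Gaussian bound and Definition \ref{D:Kato} give $m(t):=\sup_x\bar\E_x\int_0^tV(X^0_s)\,ds\to0$. So for some $t\in(0,t_0]$ and all $x$, the integral is finite $\bar\P_x$-a.s., and hence $\P_x$-a.s. The Markov property extends this to all $t$. Since $(1-e^{-a})^2\le a$ for $a\ge0$, the Cauchy--Schwarz inequality gives $\E_x[1-e_V(t)]\le(C_0m(t))^{1/2}$ for $t\le t_0$.
\end{proof}

The following lemma is the key step. It solves the Poisson equation by turning it into a homogeneous one.

\begin{lemma}\label{L:Poisson}
Let $D$ be a bounded regular domain and $0\le V\in\K_d$. For bounded $g$ on $D$, set
$$
Kg(x):=\E_x\int_0^\eta e_V(t)\,(Vg)(X^0_t)\,dt,\qquad x\in\overline D .
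$$
\begin{enumerate}
\item[\rm(i)] The number $\delta:=\min_{\overline D}H_V1$ is positive, and $\|Kg\|_\infty\le(1-\delta)\|g\|_\infty$.
\item[\rm(ii)] For $\varphi\in C(\partial D)$, the function $H_V\varphi+Kg$ is the unique element of $C(\overline D)$ that equals $\varphi$ on $\partial D$ and is a weak solution of $(V-\LL^0)u=Vg$ in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $h:=H_V1$ is continuous on the compact set $\overline D$ by Theorem \ref{T:CZ}(b). It is strictly positive by Lemma \ref{L:clock}, because $\eta<\infty$. Hence $\delta>0$. Taking expectations in
\begin{equation}\label{e:FTC}
1-e_V(\eta)=\int_0^\eta e_V(t)V(X^0_t)\,dt
\end{equation}
gives $K1=1-h\le1-\delta$.

(ii) By Theorem \ref{T:CZ}(b) and linearity, we need only show that $Kg$ is a solution in $C(\overline D)$ with zero boundary values, and we may assume that $0\le g\le\delta$. Define
$$
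w:=h+Kg,\qquad \rho:=g/w\ \hbox{ on }D,\qquad \rho:=0\ \hbox{ on }D^c,\qquad W:=(1-\rho)V .
$$
Since $w\ge\delta\ge g$, we have $0\le\rho\le1$, and so $0\le W\in\K_d$. We claim that $w$ equals $v:=H_W1$. As $e_V=e_We_{\rho V}$, formula \eqref{e:FTC} with $\rho V$ in place of $V$ gives
$$
e_W(\eta)-e_V(\eta)=e_W(\eta)\big(1-e_{\rho V}(\eta)\big)
=\int_0^\eta e_V(t)\,(\rho V)(X^0_t)\,\frac{e_W(\eta)}{e_W(t)}\,dt .
$$
On $\{t<\eta\}$, the conditional expectation of $e_W(\eta)/e_W(t)$ given the path up to time $t$ is $v(X^0_t)$. Therefore
\begin{equation}\label{e:Duhamel}
v=h+K(\rho v).
\end{equation}
But also $w=h+K(\rho w)$, because $\rho w=g$ on $D$. Both functions are bounded, and (i) gives $\|v-w\|_\infty\le(1-\delta)\|v-w\|_\infty$. This proves the claim.

Now apply Theorem \ref{T:CZ}(b) with the potential $W$. It shows that $w\in C(\overline D)$, that $w=1$ on $\partial D$, and that $(W-\LL^0)w=0$ weakly in $D$. Since $Ww=Vw-Vg$, this equation reads $(V-\LL^0)w=Vg$. Subtracting $h$ finishes the proof.
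\end{proof}

We next construct $X$. Run $X^0$, take an independent exponential variable $\xi$ of mean one, and let
$$
\sigma:=\inf\Big\{t>0:\int_0^t\kappa(X^0_s)\,ds\ge\xi\Big\}.
$$
Then $\sigma>0$ almost surely, and for $0<t<\infty$,
\begin{equation}\label{e:sigma}
\P_x(\sigma>t\mid X^0)=e_\kappa(t),\qquad
\P_x(\sigma\in dt\mid X^0)=e_\kappa(t)\kappa(X^0_t)\,dt .
\end{equation}
In particular $\kappa(X^0_\sigma)>0$ a.s.\ on $\{\sigma<\infty\}$. Put $X_t:=X^0_t$ for $t<\sigma$. If $\sigma<\infty$, draw $X_\sigma$ from $J(X^0_\sigma,\cdot)/\kappa(X^0_\sigma)$ and repeat the procedure independently from that point. Let $\sigma=\sigma_1\le\sigma_2\le\cdots$ be the successive jump times. By the piecing-out theorem \cite{INW,Me}, restarting a killed strong Markov process in this way produces a strong Markov process $X$ with lifetime $\lim_n\sigma_n$.

By Lemma \ref{L:clock}, $\eps(t):=\sup_x\P_x(\sigma\le t)\to0$ as $t\to0$. Fix $t>0$ with $\eps(t)<1$. Then for every $\alpha>0$,
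\begin{equation}\label{e:gamma}
\gamma_\alpha:=\sup_x\E_x[e^{-\alpha\sigma}]\le1-(1-\eps(t))(1-e^{-\alpha t})<1 .
\end{equation}
Hence $\E_x[e^{-\alpha\sigma_n}]\le\gamma_\alpha^n\to0$, and $X$ is conservative. Its paths are continuous between the times $\sigma_n$, whose counting process has the continuous compensator $\int_0^t\kappa(X_s)\,ds$ by \eqref{e:sigma}. So $X$ is quasi-left continuous and is a Hunt process. Denote its semigroup by $\{P_t\}$, and put $\tau_D:=\inf\{t>0:X_t\notin D\}$.

Weak solutions can be recognized from a single step of this construction.

\begin{prop}\label{P:mean}
Let $D$ be a bounded regular domain and $T:=\sigma\wedge\tau_D=\sigma\wedge\eta_D$. Suppose either that $\alpha>0$ and $f$ is bounded, or that $\alpha=0$ and $f=0$. For a bounded function $u$ on $\R^d$ with $u|_{\partial D}$ continuous, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $u|_{\overline D}$ is continuous and $u$ is a weak solution of $(\alpha-\LL)u=f$ in $D$.
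\item[\rm(b)] For every $x\in D$,
\begin{equation}\label{e:mean}
u(x)=\E_x\Big[e^{-\alpha T}u(X_T)+\int_0^Te^{-\alpha t}f(X_t)\,dt\Big].
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $V:=\alpha+\kappa$. Since $|Ju|\le\kappa\|u\|_\infty$, in both cases $f+Ju=Vg$ for a bounded function $g$. Condition on $X^0$ and use \eqref{e:sigma}. The event $\{\sigma=\eta\}$ is null, and the right side of \eqref{e:mean} equals
$$
\E_x\big[e_V(\eta)u(X^0_\eta)\big]+\E_x\int_0^\eta e_V(t)\,(Ju+f)(X^0_t)\,dt
=H_V(u|_{\partial D})(x)+Kg(x).
$$
By Lemma \ref{L:Poisson}(ii), $u$ agrees with this function on $D$ if and only if $u|_{\overline D}$ is continuous and $(V-\LL^0)u=Vg$ weakly in $D$. That is statement (a).
\end{proof}

We can now identify $X$ as the process associated with $\LL$.

\begin{thm}\label{T:process}
\begin{enumerate}
\item[\rm(i)] For every $\alpha>0$ and bounded $f$, the function $G_\alpha f:=\int_0^\infty e^{-\alpha t}P_tf\,dt$ belongs to $W^{1,2}_\loc(\R^d)\cap C_b(\R^d)$ and is a weak solution of $(\alpha-\LL)u=f$ in $\R^d$.
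\item[\rm(ii)] Let $Y$ be a Hunt process on $\R^d$, not assumed conservative, whose resolvent has the property in {\rm(i)} for all large $\alpha$. Then $Y$ and $X$ have the same law.
\item[\rm(iii)] The semigroup $\{P_t\}$ is strong Feller, and $\lim_{t\to0}\|P_tf-f\|_\infty=0$ for $f\in C_\infty(\R^d)$.
\end{enumerate}
\end{thm}

\begin{proof}
We start with (iii). Since $X=X^0$ before time $\sigma$,
$$
\|P_sg-P^0_sg\|_\infty\le2\eps(s)\|g\|_\infty\qquad\hbox{for bounded }g .
$$
This and the Feller property of $X^0$ give the limit in (iii). For bounded $f$ and $t>0$, take $g=P_{t-s}f$. Then $P_tf$ is the uniform limit, as $s\to0$, of the continuous functions $P^0_sP_{t-s}f$.

(i) The function $G_\alpha f$ is bounded, and it is continuous by (iii) and dominated convergence. By the strong Markov property it satisfies \eqref{e:mean} for every ball $D$. Proposition \ref{P:mean} gives the assertion.

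(ii) Let $\alpha$ be large and $f\in C_c(\R^d)$. The difference $v:=G^Y_\alpha f-G_\alpha f$ of the two resolvents is a bounded continuous weak solution of $(\alpha-\LL)v=0$ in $\R^d$. Apply Proposition \ref{P:mean} on $B(0,n)$. As $X^0$ is conservative, $\eta_{B(0,n)}\to\infty$, and so
$$
|v(x)|\le\|v\|_\infty\lim_{n\to\infty}\E_x\big[e^{-\alpha(\sigma\wedge\eta_{B(0,n)})}\big]\le\gamma_\alpha\|v\|_\infty .
$$
Thus $v=0$ by \eqref{e:gamma}. Right continuity in $t$ and uniqueness of Laplace transforms give $\E_x[f(Y_t)]=P_tf(x)$ for all $t$ and $x$. So the two processes have the same transition function.
\end{proof}

\begin{remark}\label{R:Feller}
This remark is not used in Section \ref{S:3}. With the definitions made in \cite{CP}, Theorem 2.5(iii) there asserts that $P_t$ maps bounded functions into $C_\infty(\R^d)$. This cannot hold, since $P_t1=1$. Even the invariance of $C_\infty(\R^d)$ needs a hypothesis: \emph{$\{P_t\}$ is Feller if and only if}
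\begin{equation}\label{e:Feller}
\lim_{|x|\to\infty}\E_x\big[e^{-\sigma};\,\sigma<\infty,\ X_\sigma\in F\big]=0
\qquad\hbox{for every compact }F\subset\R^d .
\end{equation}
For an example where this fails, take $\LL^0=\frac12\Delta$, let $J(x,\cdot)$ be the unit mass at the origin for $x\ne0$, and let $J(0,\cdot)=0$. With $F=\{0\}$, the expectation equals $1/2$ for every $x$. Essentially this example, and a related sufficient condition, appear in K\"uhn and Kunze \cite[Section 4]{KK}.

To prove the criterion, put $Qg(x):=\E_x[e^{-\sigma}g(X_\sigma);\sigma<\infty]$ and let $G^0_1$ be the $1$-resolvent of $X^0$. Splitting at $\sigma$ gives, for bounded $f\ge0$,
$$
QG_1f\le G_1f\le G^0_1f+QG_1f .
$$
If $\{P_t\}$ is Feller, take $f\in C_\infty(\R^d)$ strictly positive. Then $G_1f$ lies in $C_\infty(\R^d)$ and has a positive lower bound on $F$, so the first inequality gives \eqref{e:Feller}.

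Conversely, \eqref{e:Feller} implies that $Q$ preserves the class of bounded functions tending to zero at infinity. Let $0\le f\in C_\infty(\R^d)$. The second inequality gives $G_1f\le\sum_{n\ge0}Q^nG^0_1f$, and the series converges uniformly by \eqref{e:gamma}. So $G_1f$ tends to zero at infinity. For $\alpha\ge1$ the same is then true of $P_t(\alpha G_\alpha f)$, which is at most $\alpha e^{\alpha t}G_1f$. By Theorem \ref{T:process}(iii), $\alpha G_\alpha f\to f$ uniformly as $\alpha\to\infty$, and $P_tf$ is continuous. Hence $P_tf\in C_\infty(\R^d)$, and $\{P_t\}$ is Feller.
\end{remark}

\section{Dirichlet problem and its probabilistic solution}\label{S:3}

The main theorem now follows from the case $\alpha=0$ of Proposition \ref{P:mean} and the positivity of $\delta$.

\begin{thm}\label{T:main}
Let $D\subset\R^d$ be a bounded regular domain and $\varphi\in C_b(D^c)$. Then $\P_x(\tau_D<\infty)=1$ for every $x$, and
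$$
u(x):=\E_x[\varphi(X_{\tau_D})],\qquad x\in\R^d,
$$
is the unique continuous function on $\R^d$ that equals $\varphi$ on $D^c$ and is a weak solution of $\LL u=0$ in $D$.
\end{thm}

\begin{proof}
(i) \emph{Existence.} For the moment define $u(x):=\E_x[\varphi(X_{\tau_D});\tau_D<\infty]$. If $X$ starts in $D^c$, then $\tau_D=0$ almost surely. Outside $\overline D$ this is right continuity, and on $\partial D$ it follows from Theorem \ref{T:CZ}(b) and $\sigma>0$. Hence $u=\varphi$ on $D^c$.

The stopping time $T=\sigma\wedge\tau_D=\sigma\wedge\eta$ is finite and does not exceed $\tau_D$. The strong Markov property therefore gives $u(x)=\E_x[u(X_T)]$ for $x\in D$. By Proposition \ref{P:mean}, $u$ is a weak solution of $\LL u=0$ in $D$ and $u|_{\overline D}$ is continuous. Its restrictions to the closed sets $\overline D$ and $D^c$ are both continuous, so $u\in C(\R^d)$.

(ii) \emph{Uniqueness.} Let $v$ be the difference of two solutions. It is continuous and vanishes on $D^c$, so it is bounded. By Proposition \ref{P:mean}, $v(x)=\E_x[v(X_T)]$ for $x\in D$. On $\{\eta<\sigma\}$ we have $X_T\in\partial D$, and thus $v(X_T)=0$. By \eqref{e:sigma} and Lemma \ref{L:Poisson}(i) with $V=\kappa$, this event has probability $H_\kappa1(x)\ge\delta>0$. Therefore
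$$
\|v\|_\infty\le(1-\delta)\|v\|_\infty ,
$$
and $v=0$.

Finally, take $\varphi=1$. Both $\P_x(\tau_D<\infty)$ and the constant $1$ are solutions, so they are equal by (ii). The restriction to $\{\tau_D<\infty\}$ in (i) can therefore be dropped.
\end{proof}

\end{document}
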